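\documentclass{amsart}
\title[Nakayama functor for arbitrary linear monads]{Nakayama functor for arbitrary linear monads on finite abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\radj}{\mathrm{ra}}
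\newcommand{\rradj}{\mathrm{rra}}
\newcommand{\ladj}{\mathrm{la}}
\newcommand{\lladj}{\mathrm{lla}}
\newcommand{\bfk}{\Bbbk}
\newcommand{\lmod}[1]{{#1}\text{\rm -mod}}
\newcommand{\Vect}{\mathbf{Vec}}
\newcommand{\Nak}{\mathbb{N}}
\newcommand{\Free}{\mathbb{F}}
\newcommand{\Forg}{\mathbb{U}}
\newcommand{\can}{\boldsymbol{\phi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\begin{abstract}
  Shimizu computed the Nakayama functor of the category of modules over a linear monad $\mathbf{T}$ on a finite abelian category $\mathcal{M}$, assuming that $T$ has a double left adjoint and a double right adjoint.
  We give a formula that needs no hypothesis on $T$.
  It reduces to the tensor product with a dual $T^{\dagger}$ of $T$ precisely when $T$ is right exact, and in this form it extends to locally finite categories.
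  As a consequence, Shimizu's formula holds without the double right adjoint.
  For general monads the defining coend may fail to exist: it exists for all linear monads on $\mathcal{M}$ if and only if $\mathcal{M}$ is semisimple, and for all those with a double left adjoint if and only if $\mathcal{M}$ is hereditary.
  The left exact Nakayama functor, in contrast, always exists.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a finite-dimensional algebra over a field $\bfk$, and let $\lmod{A}$ be the category of its finite-dimensional left modules.
The Nakayama functor $A^* \otimes_A (-)$ depends only on the linear category $\lmod{A}$.
Indeed, by a result of Fuchs, Schaumann and Schweigert \cite{FSS}, it is the case $\cA = \lmod{A}$ of
\begin{equation}
  \label{eq:intro-Nak}
  \Nak_{\cA}(M) = \int^{X \in \cA} \Hom_{\cA}(M, X)^* \otimes X \quad (M \in \cA).
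\end{equation}
This description is valuable when a category is given by a categorical construction and not by an algebra.
Many such constructions, including centers and categories of module functors, produce the category $\lmod{\bT}$ of modules over a linear monad $\bT = (T, \mu, \eta)$ on a finite abelian category $\cM$.
One then wants to express $\Nak_{\bT} := \Nak_{\lmod{\bT}}$ in terms of $\cM$ and $\bT$.

Shimizu \cite{Shi22} solved this problem for monads with sufficiently many adjoints.
We write $G^{\ladj}$ and $G^{\radj}$ for a left and a right adjoint of a functor $G$, and $G^{\lladj}$ and $G^{\rradj}$ for the double adjoints.
If $T^{\lladj}$ and $T^{\radj}$ exist, then there are functors
\begin{equation}
  \label{eq:intro-Shimizu}
  \lmod{\bT}
  \xrightarrow{\quad \bT^{\ladj} \otimes_{\bT} (-) \quad}
  \lmod{\bT^{\lladj}}
  \xrightarrow{\quad \text{a lift of $\Nak_{\cM}$} \quad}
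  \lmod{\bT},
\end{equation}
which we recall in \S\ref{subsec:Shimizu}.
By \cite[Theorem 1.1]{Shi22}, their composition is $\Nak_{\bT}$ provided that $T^{\rradj}$ also exists.
It is suggested there that this hypothesis might be weakened.

The hypothesis holds for the monad of an algebra in a finite tensor category, which is also the setting of later works such as \cite{Shi24,Yad}.
Without rigidity it is restrictive, since it requires each of $T$, $T^{\ladj}$ and $T^{\radj}$ to be exact.
On the other hand, $\lmod{\bT}$ is a finite abelian category for every right exact $T$, and sometimes even when $T$ is not right exact.
The coend \eqref{eq:intro-Nak} can be asked for in all cases.
The purpose of this paper is to compute it for an arbitrary linear monad.

Our substitute for the adjoints of $T$ is the functor
\begin{equation*}
  T^{\dagger}(M) = \int^{X \in \cM} \Hom_{\cM}(M, T(X))^* \otimes X \quad (M \in \cM).
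\end{equation*}
It always exists, and it is isomorphic to $\Nak_{\cM} T^{\ladj}$ if $T$ is left exact.
The monad acts on $T^{\dagger}$ from the right, and so each $\bM \in \lmod{\bT}$ yields an object $\bT^{\dagger} \otimes_{\bT} \bM$ of $\cM$.
In Definition~\ref{def:J} we single out an explicit subobject $J(\bM)$ of $T(\bT^{\dagger} \otimes_{\bT} \bM)$.
Let $\Free$ and $\Forg$ be the free module functor and the forgetful functor of $\bT$.

\begin{theorem}[$=$ Theorems \ref{thm:general} and \ref{thm:rex}]
  \label{thm:intro-main}
  Let $\bT$ be any linear monad on a finite abelian category $\cM$.
  \begin{enumerate}
  \item For $\bM \in \lmod{\bT}$, we have
    \begin{equation*}
      \Nak_{\bT}(\bM) \cong \mathrm{Coker}\big( \Free(J(\bM)) \to \Free(\bT^{\dagger} \otimes_{\bT} \bM) \big)
    \end{equation*}
    in $\lmod{\bT}$, where either side exists if and only if the other does.
  \item The functor $T$ is right exact if and only if $\Nak_{\bT}$ exists and the resulting morphism
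    $\bT^{\dagger} \otimes_{\bT} \bM \to \Forg \Nak_{\bT}(\bM)$ is invertible for all $\bM$.
    In this case
    \begin{equation*}
      \Nak_{\bT} \cong \bT^{\dagger} \otimes_{\bT} (-),
    \end{equation*}
    with the action of $\bT$ given by \eqref{eq:action} below.
  \end{enumerate}
\end{theorem}

Part (1) applies, in particular, whenever $\lmod{\bT}$ is abelian.
The formula in (2) remains valid for right exact monads on locally finite abelian categories (Theorem~\ref{thm:locally-finite}).
It also confirms the suggestion of \cite{Shi22}:

\begin{theorem}[$=$ Theorem \ref{thm:Shimizu}]
  \label{thm:intro-Shimizu}
  If $T$ has a double left adjoint and a right adjoint, then $\Nak_{\bT}$ is the composition \eqref{eq:intro-Shimizu}.
\end{theorem}

One may wonder whether the cokernel in Theorem~\ref{thm:intro-main} always exists, or at least does so when $T^{\lladj}$ exists.
We answer both questions for every $\cM$.

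\begin{theorem}[$=$ Theorem \ref{thm:existence}]
  \label{thm:intro-existence}
  Let $\cM$ be a finite abelian category.
  \begin{enumerate}
  \item $\Nak_{\bT}$ exists for all linear monads $\bT$ on $\cM$ if and only if $\cM$ is semisimple. The same is true if only monads with a left adjoint are considered.
  \item $\Nak_{\bT}$ exists for all linear monads $\bT$ on $\cM$ with a double left adjoint if and only if $\cM$ is hereditary.
  \end{enumerate}
\end{theorem}

The operation $(-)^{\dagger}$ is not new.
On right exact functors it is the Grothendieck--Verdier duality with dualizing object $\Nak_{\cM}$, that is, the Morita invariant form of the linear dual of a bimodule; see \cite{FSS}, \cite[\S4.1]{Zet} and \cite{FSSW}.
The idea of tensoring over $\bT$ with a dual of $T$ is taken from \cite{Shi22}.
For right exact $T$, once algebras realizing $\cM$ and $\bT$ are chosen, our formula becomes the classical one, as does that of \cite{Shi22} (Example~\ref{ex:algebras}).
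No such reduction is available for general monads.
We also mention that Kvamme \cite{Kva} studied a different notion, the Nakayama functor relative to an adjunction, whose existence for $\Free \dashv \Forg$ amounts to an ambidextrous adjunction between $\bT$ and a comonad.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} fixes conventions and collects the facts on coends and on $(-)^{\dagger}$ that we need.

In Section~\ref{sec:general}, we prove the general formula.
The proof in \cite{Shi22} moves Nakayama functors across $\Free$ and its left adjoint, and this is what requires the double adjoints.
We avoid that step by testing the universal property of \eqref{eq:intro-Nak} on free modules (Lemma~\ref{lem:key}).
The same lemma shows that the left exact analogue of $\Nak_{\bT}$ exists for every $\bT$ (Theorem~\ref{thm:left-exact}).

Section~\ref{sec:rex} is devoted to right exact monads.
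We prove Theorem~\ref{thm:intro-main} (2) and Theorem~\ref{thm:intro-Shimizu}, and then treat locally finite categories.

In Section~\ref{sec:existence}, we prove Theorem~\ref{thm:intro-existence}.
The counterexamples are built from a non-split epimorphism.
Their modules carry a natural linear operator that satisfies no polynomial equation, whereas the existence of $\Nak_{\bT}$ would force one.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic notations}

The field $\bfk$ is arbitrary, $\Vect$ is the category of finite-dimensional vector spaces, and $V^*$ is the dual of $V \in \Vect$.
All categories and functors are $\bfk$-linear.
Except in \S\ref{subsec:locally-finite}, the categories $\cA$ whose Nakayama functor we consider are essentially small and additive, and have finite-dimensional Hom spaces.
The copower $V \otimes X \cong X^{\oplus \dim V}$ of $X \in \cA$ by $V \in \Vect$ then exists and is preserved by every functor.
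A vector $x \in V$ and a morphism $g : X \to Y$ give a morphism $x \otimes g : X \to V \otimes Y$.
Likewise, $\lambda \in V^*$ gives $\lambda \otimes g : V \otimes X \to Y$.

A category is {\em finite abelian} \cite{EGNO} if it is equivalent to $\lmod{R}$ for a finite-dimensional algebra $R$.
A functor between such categories has a right (left) adjoint exactly when it is right (left) exact; see \cite[\S2.2]{Shi22}.
A left exact functor preserves injective objects if and only if its left adjoint is exact. Hence:
\begin{equation}
  \label{eq:lla-criterion}
  \text{$G^{\lladj}$ exists} \iff \text{$G$ is left exact and preserves injective objects}.
\end{equation}

For monads we follow \cite{ML}.
A module over $\bT = (T, \mu, \eta)$ is written as $\bM = (M, a_M)$, and $\Hom_{\bT}$ is the Hom functor of $\lmod{\bT}$.
The free module on $X$ is $\Free(X) = (T(X), \mu_X)$.
Kernels of morphisms of $\bT$-modules exist and are computed on the underlying objects.

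For an endofunctor $H$ of $\cA$, we denote by $\id \ltimes H$ the monad $\id_{\cA} \oplus H$ whose unit is the first inclusion and whose multiplication vanishes on $HH$.
Its modules are the pairs $(Z, a : H(Z) \to Z)$ with $a \circ H(a) = 0$.
This is the trivial extension construction of \cite{FGR}.

\subsection{Coends}

Let $W : \cA^{\op} \to \Vect$ be a functor.
For $w \in W(X)$ and $g : X' \to X$, we write $w \cdot g = W(g)(w)$.
A dinatural family $W(X) \otimes X \to Z$ amounts to a natural transformation $W \to \Hom_{\cA}(-, Z)$.
Thus the coend
\begin{equation*}
  \langle W \rangle := \int^{X \in \cA} W(X) \otimes X
\end{equation*}
is an object with a natural transformation $i : W \to \Hom_{\cA}(-, \langle W \rangle)$ such that every natural transformation $W \to \Hom_{\cA}(-, Z)$ has the form $w \mapsto f \circ i_X(w)$ for a unique $f : \langle W \rangle \to Z$.
We use the letter $i$ for all these universal transformations.
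The following lemma is standard ({\it cf}. \cite{FSS}).

\begin{lemma}
  \label{lem:coend}
  If $\cA$ is finite abelian, then $\langle W \rangle$ exists for every $W$, and $i_P$ is bijective for every projective object $P$.
  If $W$ turns cokernels into kernels, then $i$ is an isomorphism.
\end{lemma}
\begin{proof}
  Let $\cA = \lmod{R}$.
  For an element $x$ of a module $X$, let $\hat{x} : R \to X$ be the map $r \mapsto r x$.
  Make $W(R)$ an $R$-module by $r w = w \cdot \hat{r}$, and put $i_X(w)(x) = w \cdot \hat{x}$.
  Given $\theta : W \to \Hom_R(-, Z)$, the map $f(w) = \theta_R(w)(1)$ is the unique $R$-linear map $W(R) \to Z$ with $\theta_X(w) = f \circ i_X(w)$ for all $X$ and $w$.
  Hence $\langle W \rangle = W(R)$.
  The map $i_R$ is bijective, and hence so is $i_P$.
  For the last claim, use projective presentations.
\end{proof}

\subsection{Nakayama functor}

For $M, Z \in \cA$, we set
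\begin{align*}
  \cW_{\cA}(M, Z)
  & = \Nat\big(\Hom_{\cA}(M, -)^*, \Hom_{\cA}(-, Z)\big) \\
  & \cong \textstyle \int_{X \in \cA} \Hom_{\cA}(M, X) \otimes \Hom_{\cA}(X, Z).
\end{align*}
The coend \eqref{eq:intro-Nak} is an object representing $\cW_{\cA}(M, -)$.
We say that {\em $\Nak_{\cA}$ exists} if there is such an object for all $M$.
Dually, the {\em left exact Nakayama functor} $\overline{\Nak}_{\cA}(Z) = \int_X \Hom_{\cA}(X, Z) \otimes X$ represents $\cW_{\cA}(-, Z)$.

From now on, $\cM$ is a finite abelian category, and $\Hom$ and $\Nak$ without subscripts refer to $\cM$.
The functor $\Nak$ is right exact and restricts to an equivalence from projective objects to injective objects \cite[III.2]{ASS}.
For projective $P$, Lemma~\ref{lem:coend} gives an isomorphism
\begin{equation}
  \label{eq:Nak-proj}
  i_X : \Hom(P, X)^* \xrightarrow{\ \cong\ } \Hom(X, \Nak(P)) \quad (X \in \cM).
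\end{equation}

\begin{lemma}
  \label{lem:generator}
  Let $p : P \to Y$ be an epimorphism in $\cM$ with $P$ projective.
  There is $w_0 \in \Hom(Y, \Nak(P))^*$ such that $i_{\Nak(P)}(w_0) = \Nak(p)$ and every $w \in \Hom(Y, X)^*$ equals $w_0 \cdot g$ for some $g : X \to \Nak(P)$.
\end{lemma}
\begin{proof}
  The natural map $\Hom(X, \Nak(P)) \cong \Hom(P, X)^* \to \Hom(Y, X)^*$ is surjective.
  Take for $w_0$ the image of $\id_{\Nak(P)}$.
\end{proof}

\subsection{The dual of an endofunctor}

\begin{definition}
  For a functor $G : \cM \to \cM$, we put $G^{\dagger}(M) = \langle \Hom(M, G(-))^* \rangle$.
\end{definition}

The next lemma shows how to compute $G^{\dagger}$ from $\Nak$ and a single adjoint of $G$.

\begin{lemma}
  \label{lem:dagger}
  The functor $G^{\dagger}$ is right exact.
  If $G^{\ladj}$ exists, then $G^{\dagger} \cong \Nak G^{\ladj}$.
  If $G^{\radj}$ exists, then $G^{\dagger}$ and $G^{\radj} \Nak$ are isomorphic on projective objects.
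\end{lemma}
\begin{proof}
  For projective $P$, the space $\Hom(P, G^{\dagger}(M)) \cong \Hom(M, G(P))^*$ is right exact in $M$.
  This proves the first claim.
  The second follows from $\Hom(M, G(X)) \cong \Hom(G^{\ladj}(M), X)$.
  The third follows from $\Hom(P, G(X))^* \cong \Hom(X, G^{\radj}\Nak(P))$, which is a consequence of \eqref{eq:Nak-proj}.
\end{proof}

\section{Nakayama functor for arbitrary monads}
\label{sec:general}

In this section, $\bT = (T, \mu, \eta)$ is any linear monad on $\cM$, and $\cW_{\bT} := \cW_{\lmod{\bT}}$.

\subsection{Tensor product with the dual of a monad}

Dualizing the maps
\begin{equation*}
  \Hom(M, T(X)) \to \Hom(T(M), T(X)), \quad \varphi \mapsto \mu_X \circ T(\varphi),
\end{equation*}
we get a right action $b : T^{\dagger} T \to T^{\dagger}$.
For $\bM \in \lmod{\bT}$, we define
\begin{equation*}
  \bT^{\dagger} \otimes_{\bT} \bM = \mathrm{coequalizer} \Big(
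  \begin{tikzcd}[column sep = 56pt]
    T^{\dagger} T(M)
    \arrow[r, shift left=3pt, "{b_M}"]
    \arrow[r, shift right=3pt, "{T^{\dagger}(a_M)}"']
    & T^{\dagger}(M)
  \end{tikzcd} \Big).
\end{equation*}
A morphism $\varphi : M \to T(X)$ belongs to $\Hom_{\bT}(\bM, \Free(X))$ exactly when $\mu_X T(\varphi) = \varphi a_M$.
Since coends commute with coequalizers, it follows that
\begin{equation}
  \label{eq:tensor-coend}
  \bT^{\dagger} \otimes_{\bT} \bM = \langle W_{\bM} \rangle,
  \quad \text{where} \quad
  W_{\bM}(X) = \Hom_{\bT}(\bM, \Free(X))^*.
\end{equation}

We fix $\bM$ and abbreviate this object to $D$.
For elements of $W_{\bM}$, the dot will refer to the functor $\Hom_{\bT}(\bM, -)^*$.
The naturality of $i$ therefore reads
\begin{equation}
  \label{eq:i-natural}
  i_X(w) \circ g = i_{X'}(w \cdot T(g))
  \quad (w \in W_{\bM}(X), \ g : X' \to X).
\end{equation}
As $\mu_X : \Free T(X) \to \Free(X)$ is a morphism of modules, we also have $w \cdot \mu_X \in W_{\bM}(T(X))$.
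By \eqref{eq:i-natural} and the naturality of $\mu$,
\begin{equation}
  \label{eq:mu-natural}
  i_{T(X)}(w \cdot \mu_X) \circ T(g) = i_{T(X')}(w \cdot T(g) \cdot \mu_{X'}).
\end{equation}

\subsection{The universal property}

The following lemma is an instance of the familiar principle that free modules are dense in $\lmod{\bT}$.

\begin{lemma}
  \label{lem:key}
  For $\bZ \in \lmod{\bT}$, the space $\cW_{\bT}(\bM, \bZ)$ is isomorphic, naturally in $\bM$ and $\bZ$, to the space of morphisms $f : D \to Z$ in $\cM$ such that
  \begin{equation}
    \label{eq:key}
    a_Z \circ T(f \circ i_X(w)) = f \circ i_{T(X)}(w \cdot \mu_X)
    \quad (X \in \cM, \ w \in W_{\bM}(X)).
  \end{equation}
  The morphism $f$ corresponding to $\Theta \in \cW_{\bT}(\bM, \bZ)$ is determined by
  \begin{equation}
    \label{eq:key-correspondence}
    f \circ i_X(w) = \Theta_{\Free(X)}(w) \circ \eta_X.
  \end{equation}
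\end{lemma}
\begin{proof}
  Let $\Theta$ be given.
  The right-hand side of \eqref{eq:key-correspondence} is natural in $X$, and so it defines $f$.
  Let $\bX \in \lmod{\bT}$ and $v \in \Hom_{\bT}(\bM, \bX)^*$.
  The naturality of $\Theta$ with respect to $a_X : \Free(X) \to \bX$ gives
  \begin{equation}
    \label{eq:key-inverse}
    \Theta_{\bX}(v) = \Theta_{\bX}(v) \circ a_X \circ \eta_X = f \circ i_X(v \cdot a_X).
  \end{equation}
  Hence $f$ determines $\Theta$.
  For $\bX = \Free(X)$, this says that the right-hand side of \eqref{eq:key} is $\Theta_{\Free(X)}(w)$.
  So is the left-hand side, by \eqref{eq:key-correspondence} and the adjunction $\Free \dashv \Forg$.

  Conversely, let $f$ satisfy \eqref{eq:key}, and define $\Theta_{\bX}(v) = f \circ i_X(v \cdot a_X)$.
  This is a morphism of modules, because
  \begin{align*}
    a_Z \circ T(\Theta_{\bX}(v))
    & = f \circ i_{T(X)}(v \cdot a_X \cdot \mu_X) \\
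    & = f \circ i_{T(X)}(v \cdot a_X \cdot T(a_X))
      = \Theta_{\bX}(v) \circ a_X.
  \end{align*}
  For a morphism $g : \bX' \to \bX$ of modules, we have
  \begin{equation*}
    \Theta_{\bX}(v) \circ g
    = f \circ i_{X'}(v \cdot a_X \cdot T(g))
    = f \circ i_{X'}(v \cdot g \cdot a_{X'})
    = \Theta_{\bX'}(v \cdot g).
  \end{equation*}
  Thus $\Theta \in \cW_{\bT}(\bM, \bZ)$.
  Finally, $\Theta_{\Free(X)}(w) \circ \eta_X = f \circ i_X(w \cdot \mu_X \cdot T(\eta_X)) = f \circ i_X(w)$, and so $\Theta$ corresponds to $f$.
  Naturality in $\bM$ and $\bZ$ is clear from \eqref{eq:key-correspondence}.
\end{proof}

\subsection{A formula of the Nakayama functor}

\begin{definition}
  \label{def:J}
  We define $J(\bM) \subset T(D)$ to be the sum of the images of
  \begin{equation*}
    r_X(w) := T(i_X(w)) - \eta_D \circ i_{T(X)}(w \cdot \mu_X) : T(X) \to T(D)
  \end{equation*}
  over all $X \in \cM$ and $w \in W_{\bM}(X)$.
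\end{definition}

The sum exists since $T(D)$ has finite length.
Under $\Free \dashv \Forg$, the inclusion of $J(\bM)$ corresponds to a morphism of modules
\begin{equation}
  \label{eq:presentation}
  \Free(J(\bM)) \to \Free(\bT^{\dagger} \otimes_{\bT} \bM),
\end{equation}
which is natural in $\bM$.

\begin{theorem}
  \label{thm:general}
  The coend $\Nak_{\bT}(\bM)$ exists if and only if \eqref{eq:presentation} has a cokernel in $\lmod{\bT}$, and then the two are isomorphic, naturally in $\bM$.
\end{theorem}
\begin{proof}
  The morphisms of modules $\Free(D) \to \bZ$ are the morphisms $h = a_Z \circ T(f)$, where $f = h \circ \eta_D$ runs over $\Hom(D, Z)$.
  The difference of the two sides of \eqref{eq:key} is $h \circ r_X(w)$.
  By Lemma~\ref{lem:key}, $\cW_{\bT}(\bM, \bZ)$ is therefore the space of those $h$ that vanish on $J(\bM)$, or equivalently, whose composition with \eqref{eq:presentation} is zero.
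  Hence the coend and the cokernel represent the same functor.
\end{proof}

When $\Nak_{\bT}(\bM)$ exists, we denote by
\begin{equation*}
  c_{\bM} : \bT^{\dagger} \otimes_{\bT} \bM \to \Forg \Nak_{\bT}(\bM)
\end{equation*}
the composition of $\eta_D$ with the morphism from $\Free(D)$ to the cokernel.
It corresponds to the universal element under Lemma~\ref{lem:key}, and so it satisfies \eqref{eq:key}.

\subsection{The left exact Nakayama functor}

\begin{theorem}
  \label{thm:left-exact}
  The left exact Nakayama functor of $\lmod{\bT}$ exists for every linear monad $\bT$ on $\cM$.
\end{theorem}
\begin{proof}
  Let $\cM = \lmod{R}$, and fix $\bZ \in \lmod{\bT}$.
  For $V \in \Vect$ and $X \in \cM$, the functor $\bM \mapsto \Hom_{\bfk}(W_{\bM}(X), V)$ is represented by $V \otimes \Free(X)$.
  By the proof of Lemma~\ref{lem:coend}, $\Hom(\bT^{\dagger} \otimes_{\bT} \bM, Z) = \Hom_R(W_{\bM}(R), Z)$ is the kernel of a map
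  \begin{equation*}
    \Hom_{\bfk}(W_{\bM}(R), Z) \to \Hom_{\bfk}(W_{\bM}(R), \Hom_{\bfk}(R, Z))
  \end{equation*}
  that is natural in $\bM$.
  As $\lmod{\bT}$ has kernels, this functor of $\bM$ is represented by a module $\mathbf{E}$.
  For each $X$, taking the difference of the two sides of \eqref{eq:key} is a natural map
  \begin{equation*}
    \Hom(\bT^{\dagger} \otimes_{\bT} \bM, Z) \to \Hom_{\bfk}(W_{\bM}(X), \Hom(T(X), Z)).
  \end{equation*}
  By the Yoneda lemma, it comes from a morphism $\delta_X : \mathbf{E} \to \Hom(T(X), Z) \otimes \Free(X)$.
  Since $\Forg(\mathbf{E})$ has finite length, $\bigcap_X \Ker(\delta_X)$ is the intersection of finitely many of these kernels, and hence is a submodule of $\mathbf{E}$.
  It represents $\cW_{\bT}(-, \bZ)$ by Lemma~\ref{lem:key}.
\end{proof}

Applying this to $\cM^{\op}$, we obtain:

\begin{corollary}
  If $\cA$ is the category of comodules over any linear comonad on a finite abelian category, then $\Nak_{\cA}$ exists.
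\end{corollary}

\section{Right exact monads}
\label{sec:rex}

\subsection{The tensor product formula}

We keep the notation of Section~\ref{sec:general}.

\begin{lemma}
  \label{lem:action}
  Suppose that $T$ is right exact.
  There is a unique morphism $\rho : T(D) \to D$ such that
  \begin{equation}
    \label{eq:action}
    \rho \circ T(i_X(w)) = i_{T(X)}(w \cdot \mu_X)
    \quad (X \in \cM, \ w \in W_{\bM}(X)).
  \end{equation}
  The pair $(D, \rho)$ is a $\bT$-module, and $f : D \to Z$ satisfies \eqref{eq:key} if and only if it is a morphism of modules $(D, \rho) \to \bZ$.
\end{lemma}
\begin{proof}
  Having a right adjoint, $T$ preserves the coend \eqref{eq:tensor-coend}.
  Thus morphisms $T(D) \to Z$ correspond bijectively, by composition with the $T(i_X(w))$, to natural transformations $W_{\bM} \to \Hom(T(-), Z)$.
  The same holds for $T^2$.
  Now \eqref{eq:mu-natural} gives the existence and the uniqueness of $\rho$.
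  We compute
  \begin{align*}
    \rho \circ \eta_D \circ i_X(w) & = i_{T(X)}(w \cdot \mu_X) \circ \eta_X = i_X(w), \\
    \rho \circ T(\rho) \circ T^2(i_X(w)) & = i_{T^2(X)}(w \cdot \mu_X \cdot \mu_{T(X)}), \\
    \rho \circ \mu_D \circ T^2(i_X(w)) & = i_{T(X)}(w \cdot \mu_X) \circ \mu_X = i_{T^2(X)}(w \cdot \mu_X \cdot T(\mu_X)).
  \end{align*}
  Hence $\rho$ is unital and associative.
  Finally, \eqref{eq:key} says that $a_Z \circ T(f)$ and $f \circ \rho$ agree after composition with every $T(i_X(w))$, that is, that they are equal.
\end{proof}

\begin{theorem}
  \label{thm:rex}
  For a linear monad $\bT$ on $\cM$, the following are equivalent:
  \begin{enumerate}
  \item $T$ is right exact.
  \item $\Nak_{\bT}$ exists, and $c_{\bM}$ is invertible for all $\bM \in \lmod{\bT}$.
  \item For some projective generator $P$ of $\cM$, the coend $\Nak_{\bT}(\Free(P))$ exists and $c_{\Free(P)}$ is a monomorphism.
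  \end{enumerate}
  If these conditions hold, then $\Nak_{\bT}(\bM) \cong (\bT^{\dagger} \otimes_{\bT} \bM, \rho)$ naturally in $\bM$.
\end{theorem}
\begin{proof}
  Assume (1).
  Lemmas~\ref{lem:key} and \ref{lem:action} give $\cW_{\bT}(\bM, \bZ) \cong \Hom_{\bT}((D, \rho), \bZ)$, naturally in both variables.
  Hence $\Nak_{\bT}(\bM) = (D, \rho)$ and $c_{\bM} = \id_D$.
  This proves (2) and the last assertion.
  Clearly (2) implies (3).

  Assume (3), and put $\bM = \Free(P)$, $c = c_{\bM}$ and $(N, a_N) = \Nak_{\bT}(\bM)$.
  The object $I = \Nak(P)$ is an injective cogenerator of $\cM$.
  By \eqref{eq:Nak-proj}, we may identify
  \begin{equation}
    \label{eq:free-on-projective}
    \Hom_{\bT}(\Free(P), \bX)^* = \Hom(X, I) \quad (\bX \in \lmod{\bT}),
  \end{equation}
  and then the dot is the composition of morphisms.
  In particular, $W_{\bM} = \Hom(T(-), I)$.
  Define $e : D \to I$ by $e \circ i_X(w) = w \circ \eta_X$.
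  As $c$ is a monomorphism and $I$ is injective, $e = e' \circ c$ for some $e' : N \to I$.
  Equation \eqref{eq:key} for $c$ yields
  \begin{equation*}
    e' \circ a_N \circ T(c \circ i_X(w))
    = e \circ i_{T(X)}(w \circ \mu_X)
    = w \circ \mu_X \circ \eta_{T(X)} = w.
  \end{equation*}
  Thus $g \mapsto e' \circ a_N \circ T(c \circ g)$ is a natural left inverse of $i : \Hom(T(-), I) \to \Hom(-, D)$.
  Being a direct summand of a representable functor, $\Hom(T(-), I)$ turns cokernels into kernels.
  Since $\Hom(-, I)$ is exact and faithful, $T$ is right exact.
\end{proof}

\begin{remark}
  Let $T$ be right exact.
  We have $T^{\dagger}(M) = \bT^{\dagger} \otimes_{\bT} \Free(M)$ by \eqref{eq:tensor-coend}, and so $\rho$ gives a left action of $\bT$ on $T^{\dagger}$.
  The coequalizer defining $\bT^{\dagger} \otimes_{\bT} \bM$ is the image of $\Free T(M) \rightrightarrows \Free(M) \to \bM$ under $\Nak_{\bT}$, and hence consists of morphisms of modules.
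  Therefore $T^{\dagger}$ is a $\bT$-$\bT$-bimodule, and $\Nak_{\bT}$ is the tensor product with it in the sense of \cite[\S4.1]{Shi22}.
  The asymmetry of $T^{\ladj}$, which is only a $\bT^{\lladj}$-$\bT$-bimodule, does not occur.
\end{remark}

\begin{example}
  \label{ex:algebras}
  Let a monoidal category, not necessarily rigid, act on $\cM$ by right exact functors, and let $A$ be an algebra in it.
  The Nakayama functor of the category of $A$-modules in $\cM$ is
  \begin{equation*}
    \bM \mapsto \int^{X \in \cM} \Hom_A(\bM, A \triangleright X)^* \otimes X,
  \end{equation*}
  where $\triangleright$ is the action.
  For instance, let $R \to A$ be any map of finite-dimensional algebras, and let $T = A \otimes_R (-)$ on $\lmod{R}$.
  Then $T^{\dagger} = A^* \otimes_R (-)$, and the coend is $\Hom_A(\bM, A)^* \cong A^* \otimes_A \bM$.
  Here $T^{\ladj}$ exists only if $A$ is projective as a right $R$-module.
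\end{example}

\subsection{Monads with a double left adjoint}
\label{subsec:Shimizu}

We recall the functors \eqref{eq:intro-Shimizu} from \cite[\S3.1 and Section 4]{Shi22}.
Suppose first that $L = T^{\ladj}$ exists.
Let $\varepsilon : L T \to \id$ be the counit, and write $\varphi^{\flat} = \varepsilon_X \circ L(\varphi)$ for the transpose of $\varphi : M \to T(X)$.
The object $Y = \bT^{\ladj} \otimes_{\bT} \bM$ is a quotient $q : L(M) \to Y$.
By \cite[Lemma 4.3]{Shi22} and its proof, which use only the existence of $L$, there is a natural isomorphism
\begin{equation}
  \label{eq:left-adjoint-of-free}
  \Hom_{\bT}(\bM, \Free(X)) \to \Hom(Y, X), \quad \varphi \mapsto \overline{\varphi},
  \quad \text{where } \overline{\varphi} \circ q = \varphi^{\flat}.
\end{equation}
We use it to identify $W_{\bM} = \Hom(Y, -)^*$, so that
\begin{equation}
  \label{eq:dagger-vs-la}
  \bT^{\dagger} \otimes_{\bT} \bM = \Nak(\bT^{\ladj} \otimes_{\bT} \bM).
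\end{equation}
Let $\Delta : L \to L L$ be the mate of $\mu$.
It is characterized by $(\mu_X \circ \varphi)^{\flat} = \varphi^{\flat\flat} \circ \Delta_M$ for $\varphi : M \to T^2(X)$.

Suppose next that $S = T^{\lladj}$ exists.
The transpose $S L \to L$ of $\Delta$ induces an action $s : S(Y) \to Y$, and $\bM \mapsto (Y, s)$ is the first functor in \eqref{eq:intro-Shimizu}.
If $(-)^{\sharp}$ denotes the transpose under $S \dashv L$, then $s$ is determined by
\begin{equation}
  \label{eq:S-action}
  s^{\sharp} \circ q = L(q) \circ \Delta_M.
\end{equation}

Suppose finally that $T^{\radj}$ exists as well.
Then there is the canonical isomorphism $\can : T \Nak \to \Nak S$ of \cite[Theorem 3.18]{FSS}.
Its construction in \cite[\S3.1]{Shi22} amounts to
\begin{equation}
  \label{eq:can}
  \can_Y \circ T(i_X(w)) = i_{T(X)}(w'), \quad w'(h) = w(\varepsilon_X \circ h^{\sharp})
\end{equation}
for $w \in \Hom(Y, X)^*$ and $h : S(Y) \to T(X)$.
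The second functor in \eqref{eq:intro-Shimizu} sends $(Y, s)$ to $(\Nak(Y), \Nak(s) \circ \can_Y)$.

\begin{theorem}
  \label{thm:Shimizu}
  If $T$ is exact, then $\Nak_{\bT}(\bM) \cong (\Nak(\bT^{\ladj} \otimes_{\bT} \bM), \rho)$ naturally in $\bM$.
  If moreover $T^{\lladj}$ exists, then $\Nak_{\bT}$ is the composition \eqref{eq:intro-Shimizu}.
\end{theorem}
\begin{proof}
  The first claim follows from Theorem~\ref{thm:rex} and \eqref{eq:dagger-vs-la}.
  For the second, we check that $\Nak(s) \circ \can_Y$ satisfies \eqref{eq:action}.
  By \eqref{eq:can}, we have $\Nak(s) \circ \can_Y \circ T(i_X(w)) = i_{T(X)}(w'')$, where
  \begin{equation*}
    w''(g) = w'(g \circ s) = w(\varepsilon_X \circ L(g) \circ s^{\sharp})
    \quad (g : Y \to T(X)).
  \end{equation*}
  For $\varphi \in \Hom_{\bT}(\bM, \Free T(X))$, equation \eqref{eq:S-action} gives
  \begin{equation*}
    \overline{\mu_X \circ \varphi} \circ q
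    = \varphi^{\flat\flat} \circ \Delta_M
    = \varepsilon_X \circ L(\overline{\varphi}) \circ L(q) \circ \Delta_M
    = \varepsilon_X \circ L(\overline{\varphi}) \circ s^{\sharp} \circ q.
  \end{equation*}
  As $q$ is an epimorphism, $w''(\overline{\varphi}) = w(\overline{\mu_X \circ \varphi})$.
  This means $w'' = w \cdot \mu_X$, as required.
\end{proof}

\begin{example}
  Suppose that $\cM$ has an injective object $E$ that is not projective.
  Take a projective object $P \ne 0$, and put $G = \Hom(P, -) \otimes E$.
  Both $G$ and $G^{\ladj} = \Hom(-, E)^* \otimes P$ are exact, while $G^{\radj} = \Hom(E, -) \otimes \Nak(P)$ is not.
  Thus $\id \ltimes G$ satisfies all the hypotheses of Theorem~\ref{thm:Shimizu}, but it has no double right adjoint.
\end{example}

\begin{example}
  Without a right adjoint, the formula of Theorem~\ref{thm:Shimizu} can fail on objects, even if $T^{\lladj}$ exists and $\lmod{\bT}$ is finite abelian.
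  Let $\cM$ be the category of complexes $V = (V_1 \to V_2 \xrightarrow{\beta} V_3)$ in $\Vect$, and let $\bT$ be the idempotent monad $T(V) = (\Ker(\beta) \to V_2 \to V_3)$.
  Its left adjoint $V \mapsto (0 \to V_2 \to V_3)$ is exact, and $\lmod{\bT}$ is equivalent to the category of linear maps $V_2 \to V_3$.
  Let $\bM = (\bfk \xrightarrow{\id} \bfk \to 0)$.
  The object $\bfk \to 0$ has no non-zero morphism to a projective object of the category of linear maps, and so $\Nak_{\bT}(\bM) = 0$ by Lemma~\ref{lem:coend}.
  However, $\bT^{\ladj} \otimes_{\bT} \bM = (0 \to \bfk \to 0)$ embeds into the projective object $(\bfk \xrightarrow{\id} \bfk \to 0)$ of $\cM$, and so $\Nak(\bT^{\ladj} \otimes_{\bT} \bM) \ne 0$.
\end{example}

\subsection{Locally finite abelian categories}
\label{subsec:locally-finite}

An essentially small abelian category $\cA$ is {\em locally finite} if its Hom spaces are finite-dimensional and its objects have finite length.
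Then $\cA$ is the subcategory of objects of finite length in the Grothendieck category $\Ind(\cA)$.
Shibata and Shimizu \cite{SS} defined a Nakayama functor on $\Ind(\cA)$.
It preserves colimits, and its value at $M \in \cA$ is the coend \eqref{eq:intro-Nak} formed in $\Ind(\cA)$.
It is determined by these values.

Let $\bT$ be a right exact linear monad on a locally finite abelian category $\mathcal{L}$.
Then $\lmod{\bT}$ is locally finite abelian, since $\Forg$ is exact and faithful.
The monad extends to a colimit preserving monad $\widehat{\bT}$ on $\Ind(\mathcal{L})$.
We define $\bT^{\dagger} \otimes_{\bT} \bM$ as before, forming the coends over $X \in \mathcal{L}$ in $\Ind(\mathcal{L})$.

\begin{theorem}
  \label{thm:locally-finite}
  The category $\Ind(\lmod{\bT})$ is equivalent to the category of $\widehat{\bT}$-modules, and its Nakayama functor sends $\bM \in \lmod{\bT}$ to $\bT^{\dagger} \otimes_{\bT} \bM$ with the action \eqref{eq:action}, naturally in $\bM$.
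\end{theorem}
\begin{proof}
  Kernels and colimits of $\widehat{\bT}$-modules are computed in $\Ind(\mathcal{L})$.
  For $\bX \in \lmod{\bT}$, the functor $\Hom_{\widehat{\bT}}(\bX, -)$ is an equalizer of $\Hom(X, -) \rightrightarrows \Hom(T(X), -)$, and so it preserves filtered colimits.
  Any $\widehat{\bT}$-module $\bZ$ is the directed union of the images of the morphisms $\Free(X) \to \bZ$, where $X$ runs over the subobjects of $Z$ of finite length.
  These images lie in $\lmod{\bT}$.
  This proves the first claim.

  The proof of Lemma~\ref{lem:key} uses only the universal property of $D$, and that of Lemma~\ref{lem:action} uses in addition only that the monad preserves colimits.
  Both therefore apply with $D \in \Ind(\mathcal{L})$ and with $\bZ$ a $\widehat{\bT}$-module, while $X$ and $\bX$ still run over $\mathcal{L}$ and $\lmod{\bT}$.
  They show that $(D, \rho)$ has the universal property of the required coend.
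\end{proof}

\section{Existence of the Nakayama functor}
\label{sec:existence}

It is known that a category of modules over a monad may lack coequalizers \cite{Ada}.
In this section we decide whether this can happen for the particular morphism \eqref{eq:presentation}.
Recall that $\cM$ is {\em hereditary} if its global dimension is at most one, or equivalently, if every quotient of an injective object is injective.

\begin{theorem}
  \label{thm:existence}
  Let $\cM$ be a finite abelian category.
  \begin{enumerate}
  \item If $\cM$ is semisimple, then $\Nak_{\bT}$ exists for every linear monad $\bT$ on $\cM$.
    Otherwise, there is a linear monad on $\cM$ with a left adjoint for which $\Nak_{\bT}$ does not exist.
  \item If $\cM$ is hereditary, then $\Nak_{\bT}$ exists for every linear monad $\bT$ on $\cM$ with a double left adjoint.
    Otherwise, there is such a monad for which $\Nak_{\bT}$ does not exist.
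  \end{enumerate}
\end{theorem}

Every functor on a semisimple category is exact, and so the first assertion follows from Theorem~\ref{thm:rex}.
The other three are proved in \S\ref{subsec:hereditary}, \S\ref{subsec:non-hereditary} and \S\ref{subsec:non-semisimple}.

\subsection{The hereditary case}
\label{subsec:hereditary}

Suppose that $\cM$ is hereditary and that $T^{\lladj}$ exists.
By \eqref{eq:lla-criterion}, $T$ preserves injective objects.
Fix $\bM \in \lmod{\bT}$, identify $W_{\bM} = \Hom(Y, -)^*$ by \eqref{eq:left-adjoint-of-free}, and choose $P$ and $w_0$ as in Lemma~\ref{lem:generator}.
By \eqref{eq:i-natural} and \eqref{eq:mu-natural}, every $r_X(w)$ has the form $r_{\Nak(P)}(w_0) \circ T(g)$.
Hence $J_0 := J(\bM)$ is a quotient of $T \Nak(P)$, and so it is injective.

Given a subobject $j_n : J_n \to T(D)$, let $J_{n+1}$ be the image of $\mu_D \circ T(j_n)$.
Then $J_n \subset J_{n+1}$ by the unit law, and all $J_n$ are injective by induction.
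The chain stabilizes at some $J_m$.
Let $p : T(D) \to C$ be the quotient by $J_m$.
The sequence $0 \to J_m \to T(D) \to C \to 0$ splits, and hence it stays exact under $T$ and $T^2$.
Since $p \circ \mu_D \circ T(j_m) = 0$, there is a unique module structure on $C$ for which $p$ is a morphism of modules.

If a morphism of modules $h : \Free(D) \to \bZ$ vanishes on $J_n$, then it vanishes on $J_{n+1}$, because $h \circ \mu_D \circ T(j_n) = a_Z \circ T(h \circ j_n)$.
So any $h$ vanishing on $J_0$ factors uniquely through $p$.
The factorization is a morphism of modules, as $T(p)$ is an epimorphism.
Therefore $p$ is a cokernel of \eqref{eq:presentation}, and $\Nak_{\bT}(\bM)$ exists by Theorem~\ref{thm:general}.
\qed

\subsection{A criterion for non-representability}
\label{subsec:criterion}

Let $d : E_1 \to E_0$ be a morphism in $\cM$ with image $\iota : K \to E_0$ and cokernel $\pi : E_0 \to Q$.
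We assume that $\pi$ does {\em not} split.
Then $\id_Q$ lies outside the subspace $\pi \circ \Hom(Q, E_0)$ of $\End(Q)$, and we can fix $\kappa \in \End(Q)^*$ with
\begin{equation}
  \label{eq:kappa}
  \kappa(\id_Q) = 1, \quad \kappa(\pi \circ g) = 0 \quad (g : Q \to E_0).
\end{equation}
We define an endofunctor $G$ of $\cM$ by the pullback diagram
\begin{equation*}
  \begin{tikzcd}[column sep = 56pt]
    G(X) \arrow[r, "{\pr_1}"] \arrow[d, "{\pr_0}"']
    & \Hom(K, X) \otimes E_1 \arrow[d, "{\id \otimes d}"] \\
    \Hom(E_0, X) \otimes E_0 \arrow[r, "{\Hom(\iota, X) \otimes \id}"]
    & \Hom(K, X) \otimes E_0.
  \end{tikzcd}
\end{equation*}

\begin{lemma}
  \label{lem:G}
  The functor $G$ is left exact.
  If $E_0$ and $E_1$ are injective, then $G$ preserves injective objects.
  There are morphisms $u : E_0 \to G(Q)$, $v : E_1 \to G(E_0)$ and $\sigma : G(Q) \to E_0$ such that
  \begin{equation}
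    \label{eq:u-v-sigma}
    u \circ d = G(\pi) \circ v, \quad
    \sigma \circ u = \id_{E_0}, \quad
    \pi \circ \sigma \circ G(\pi) = 0.
  \end{equation}
\end{lemma}
\begin{proof}
  A pullback of left exact functors is left exact.
  If $X$ is injective, then $\Hom(\iota, X)$ is a surjective linear map with kernel $\Hom(Q, X)$.
  The bottom arrow is then a split epimorphism, and so
  \begin{equation*}
    G(X) \cong (\Hom(Q, X) \otimes E_0) \oplus (\Hom(K, X) \otimes E_1).
  \end{equation*}
  This proves the second claim.

  Define $u = (\pi \otimes \id_{E_0}, \, 0)$ and $v = (\id_{E_0} \otimes d, \, \iota \otimes \id_{E_1})$ by their compositions with $\pr_0$ and $\pr_1$.
  These are well-defined and satisfy $u \circ d = G(\pi) \circ v$, since $\pi \iota = 0$.
  As $\pi$ is an epimorphism, there is $\lambda \in \Hom(E_0, Q)^*$ with $\lambda(g \pi) = \kappa(g)$ for all $g \in \End(Q)$.
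  Put $\sigma = (\lambda \otimes \id_{E_0}) \circ \pr_0$.
  Then $\sigma \circ u = \lambda(\pi) \, \id_{E_0} = \id_{E_0}$.

  If $\varphi \in \End(E_0)$ satisfies $\varphi \iota = 0$, then $\varphi = g \pi$ for some $g : Q \to E_0$, and hence $\lambda(\pi \varphi) = \kappa(\pi g) = 0$.
  Thus there is $\lambda' \in \Hom(K, E_0)^*$ with $\lambda(\pi \varphi) = \lambda'(\varphi \iota)$ for all $\varphi \in \End(E_0)$.
  The commutativity of the pullback square gives $\sigma \circ G(\pi) = (\lambda' \otimes d) \circ \pr_1$, which is annihilated by $\pi$.
\end{proof}

Let $\mathcal{G}$ be the category of modules over $\id \ltimes G$.
We define a functor $\Phi : \mathcal{G} \to \Vect$ by
\begin{equation*}
  \Phi(Z, a) = \{ f \in \Hom(E_0, Z) \mid f \circ d = 0, \ a \circ G(f) = 0 \}.
\end{equation*}
For $V \in \Vect$ and $t \in \End_{\bfk}(V)$, we put
\begin{equation*}
  a_t = t \otimes \pi \sigma : G(V \otimes Q) = V \otimes G(Q) \to V \otimes Q.
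\end{equation*}
By the last equation of \eqref{eq:u-v-sigma}, $Z_t := (V \otimes Q, a_t)$ is an object of $\mathcal{G}$, and $x \otimes \pi \in \Phi(Z_t)$ for all $x \in V$.

\begin{lemma}
  \label{lem:criterion}
  Let $\Gamma : \cA \to \mathcal{G}$ be a functor, let $\Psi$ be a functor from $\cA$ to vector spaces, and let $\omega : \Psi \to \Phi \Gamma$ be a natural transformation.
  Suppose that for every $(V, t)$ there is $\bZ_t \in \cA$ such that $\Gamma(\bZ_t) = Z_t$ and the image of $\omega_{\bZ_t}$ contains $x \otimes \pi$ for all $x \in V$.
  Then $\Psi$ is not representable.
\end{lemma}
\begin{proof}
  Each $f \in \Phi(Z, a)$ is uniquely written as $f = f' \circ \pi$.
  We put $\tau(f) = a \circ G(f') \circ u$.
  Then $\tau(f) \circ d = a \circ G(f) \circ v = 0$, and $a \circ G(\tau(f)) = 0$ because $a \circ G(a) = 0$.
  So $\tau(f) \in \Phi(Z, a)$, and $\tau$ is a natural endomorphism of $\Phi$.
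  On $Z_t$ we have
  \begin{equation}
    \label{eq:tau}
    \tau(x \otimes \pi) = t(x) \otimes \pi \sigma u = t(x) \otimes \pi.
  \end{equation}

  Suppose that $\Psi$ is represented by $\mathbf{N}$ with universal element $\psi \in \Psi(\mathbf{N})$.
  As $\Phi \Gamma(\mathbf{N})$ is finite-dimensional, there is a non-zero polynomial $\chi$ with $\chi(\tau)(\omega(\psi)) = 0$.
  Every element of every $\Psi(\bZ)$ is an image of $\psi$, and so $\chi(\tau) \circ \omega = 0$ by naturality.
  Since $\pi \ne 0$, equation \eqref{eq:tau} now gives $\chi(t) = 0$ for all $(V, t)$.
  This is false for a nilpotent Jordan block of size greater than $\deg \chi$.
\end{proof}

\subsection{The non-hereditary case}
\label{subsec:non-hereditary}

Suppose that $\cM$ is not hereditary.
Some injective object $E_1$ has a quotient $K$ that is not injective.
Embed $K$ into an injective object $E_0$, and let $d : E_1 \to E_0$ be the composition.
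Its cokernel $\pi$ does not split, and so \S\ref{subsec:criterion} applies.
We may write $d = \Nak(d')$ for a morphism $d' : P_1 \to P_0$ of projective objects.
If $p : P_0 \to Y$ is the cokernel of $d'$, then $Q = \Nak(Y)$ and $\pi = \Nak(p)$.

We set
\begin{equation*}
  H = G \oplus \id_{\cM}, \quad \bT = \id \ltimes H, \quad \bM = (Y, \, 0 : H(Y) \to Y).
\end{equation*}
By Lemma~\ref{lem:G} and \eqref{eq:lla-criterion}, $T^{\lladj}$ exists.
We show that $\Psi = \cW_{\bT}(\bM, -)$ is not representable.

Let $\pr : T(X) = X \oplus H(X) \to X$ be the projection.
The functor $H$ acts on $\Free(X)$ by $H(\pr) : H T(X) \to H(X) \subset T(X)$.
So $\varphi : Y \to T(X)$ is a morphism of modules if and only if $H(\pr \circ \varphi) = 0$.
As $H$ is faithful, this means that $\varphi$ factors through $H(X)$.
Hence
\begin{equation*}
  W_{\bM} = \Hom(Y, G(-))^* \oplus \Hom(Y, -)^*, \quad D = G^{\dagger}(Y) \oplus Q.
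\end{equation*}
Moreover, every morphism $\bM \to \Free T(X)$ factors through $H T(X)$, on which $\mu_X$ and $T(\pr)$ agree.
Thus $w \cdot \mu_X = w \cdot T(\pr)$, and so $i_{T(X)}(w \cdot \mu_X) = i_X(w) \circ \pr$.
For a module $\bZ = (Z, y : H(Z) \to Z)$, Lemma~\ref{lem:key} therefore gives
\begin{equation*}
  \Psi(\bZ) = \{ f : D \to Z \mid y \circ H(f \circ i_X(w)) = 0 \text{ for all $X$ and $w$} \}.
\end{equation*}

Let $\Gamma(\bZ) = (Z, y|_{G(Z)})$ and $\omega(f) = f|_Q \circ \pi$.
By Lemma~\ref{lem:generator}, the morphism $\pi : E_0 \to Q \subset D$ is of the form $i_{E_0}(w_0)$, and hence $\omega(f) \in \Phi \Gamma(\bZ)$.
Let $\bZ_t = (V \otimes Q, (a_t, 0))$, and for $x \in V$ let
\begin{equation*}
  f = (0, \, x \otimes \id_Q) : G^{\dagger}(Y) \oplus Q \to V \otimes Q.
\end{equation*}
By Lemma~\ref{lem:generator} again, every $f \circ i_X(w)$ factors through $x \otimes \pi$.
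Since $a_t \circ G(x \otimes \pi) = 0$, we have $f \in \Psi(\bZ_t)$, and $\omega(f) = x \otimes \pi$.
By Lemma~\ref{lem:criterion}, the coend $\Nak_{\bT}(\bM)$ does not exist.
\qed

\subsection{The non-semisimple case}
\label{subsec:non-semisimple}

Suppose that $\cM$ is not semisimple.
Choose a simple object $K$ that is not injective, and apply \S\ref{subsec:criterion} to its injective hull $d = \iota : K \to E_0$.
We put $G' = \Hom(Q, -) \otimes K$ and
\begin{equation*}
  H = G \oplus G' \oplus \id_{\cM}, \quad T_+ = H \oplus G', \quad T = \id_{\cM} \oplus T_+.
\end{equation*}
Let $m : T_+ T_+ \to T_+$ be the projection onto the summand $\id_{\cM} \circ G'$ of $H H$, followed by the inclusion of the last summand $G'$ of $T_+$.
Both triple products are zero, and so $m$ is associative.
Adjoining the unit, we get a left exact monad $\bT$.

A $\bT$-module is an object $Z$ with a morphism $(a, b, e, e') : T_+(Z) \to Z$ that is associative with respect to $m$.
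This forces $e' = e \circ b$.
Thus a module is a quadruple $(Z, a, b, e)$, where $a : G(Z) \to Z$, $b : G'(Z) \to Z$ and $e : Z \to Z$ satisfy
\begin{equation}
  \label{eq:relations}
  a \circ G(y) = 0, \quad b \circ G'(y) = 0 \quad (y \in \{ a, b, e \}), \qquad e \circ a = 0, \quad e \circ e = 0.
\end{equation}
Let $\Gamma(Z, a, b, e) = (Z, a)$.
Choose a projective object $P$ with $\Nak(P) = E_0$.
By \eqref{eq:free-on-projective},
\begin{equation*}
  \Psi(\bZ) := \cW_{\bT}(\Free(P), \bZ) = \Nat\big(\Hom(\Forg(-), E_0), \Hom_{\bT}(-, \bZ)\big).
\end{equation*}

To define $\omega$, we consider the object $C = Q \oplus E_0 \oplus E_0$ with inclusions $j_0, j_1, j_2$ and projections $p_0, p_1, p_2$.
The morphisms
\begin{equation*}
  a_C = 0, \quad b_C = j_1 \circ (\kappa \otimes \iota) \circ G'(p_0), \quad e_C = j_2 \circ p_1
\end{equation*}
satisfy \eqref{eq:relations}, and so they define a module $\mathbf{C}$.
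Let $\bZ = (Z, a, b, e)$ and $\Theta \in \Psi(\bZ)$.
We put
\begin{equation*}
  h = \Theta_{\mathbf{C}}(p_2) : \mathbf{C} \to \bZ, \quad \omega(\Theta) = h \circ j_1.
\end{equation*}
We claim that $\omega(\Theta) \in \Phi \Gamma(\bZ)$.
First, $a \circ G(h) = h \circ a_C = 0$.
Next, \eqref{eq:kappa} shows that $j_0 \pi : (E_0, 0, 0, 0) \to \mathbf{C}$ is a morphism of modules.
The naturality of $\Theta$ gives $h j_0 \pi = \Theta(p_2 j_0 \pi) = 0$, and so $h j_0 = 0$.
Therefore
\begin{equation*}
  \kappa \otimes (h j_1 \iota) = h \circ b_C \circ G'(j_0) = b \circ G'(h j_0) = 0.
\end{equation*}
As $\kappa \ne 0$, we get $\omega(\Theta) \circ d = 0$, and the claim follows.

Now let $\bZ_t = (V \otimes Q, a_t, 0, 0)$ and $f = x \otimes \pi$ with $x \in V$.
For a module $\bX = (X, a_X, b_X, e_X)$ and $w : X \to E_0$, we put
\begin{equation*}
  \Theta_{\bX}(w) = f \circ w \circ e_X.
\end{equation*}
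We have $a_t \circ G(\Theta_{\bX}(w)) = 0$, since $f \in \Phi(Z_t)$.
The compositions of $\Theta_{\bX}(w)$ with $a_X$ and with $e_X$ vanish by \eqref{eq:relations}.
So does its composition with $b_X$: the object $G'(X)$ is semisimple, and hence $w e_X b_X$ maps it into the socle $K$ of $E_0$, on which $f$ vanishes.
Thus $\Theta_{\bX}(w)$ is a morphism of modules $\bX \to \bZ_t$.
It is natural in $\bX$, because morphisms of modules commute with the operators $e_X$.
Hence $\Theta \in \Psi(\bZ_t)$, and $\omega(\Theta) = f p_2 e_C j_1 = f$.
By Lemma~\ref{lem:criterion}, the coend $\Nak_{\bT}(\Free(P))$ does not exist.
This completes the proof of Theorem~\ref{thm:existence}.
\qed

\end{document}
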